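\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ha}{\mathscr{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\kn}{\mathbin{\odot}}

\begin{document}

\title[Convexity and rigidity of complete hypersurfaces]
{Convexity and Rigidity of Complete Hypersurfaces in Product Spaces
and in Symmetric Spaces of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ha^n$, $n\ge2$, be a Hadamard manifold. We prove that a complete connected
hypersurface of $\ha^n\times\R$ with positive semi-definite second fundamental
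form is properly embedded, bounds a convex body, and is diffeomorphic to $\Sp^n$
or $\R^n$, provided it contains no complete geodesic of the ambient space. In
particular, de Lima's Hadamard--Stoker type theorem holds with no assumption on
the height function. The result extends, with ``homeomorphic'' in place of
``diffeomorphic'', to all Hadamard manifolds of dimension at least three that are
reducible or symmetric of higher rank. We also show that a hypersurface of
$\Hy^n\times\R$ or $\Sp^n\times\R$, $n\ge4$, with positive definite second
fundamental form is rigid among all isometric immersions if, at a single point,
its principal curvatures have multiplicity at most $n-3$. This bound is sharp,
and unconditional rigidity fails in every dimension, even for analytic convex
spheres.
\end{abstract}

\maketitle

\section{Introduction}

The Hadamard--Stoker Theorem \cite{hadamard,stoker} derives global convexity from
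a local condition: a complete surface immersed in $\R^3$ with positive curvature
is the boundary of a convex body, and is a topological sphere or plane. Van
Heijenoort \cite{heijenoort} and Sacksteder \cite{sacksteder} carried it to higher
dimensions. Sacksteder needed only nonnegative sectional curvature, not identically
zero.

For compact hypersurfaces with positive semi-definite second fundamental form,
Alexander \cite{alexander} showed that Euclidean space may be replaced by any
Hadamard manifold. Ghomi \cite{ghomi} has recently given intrinsic curvature
conditions that imply her hypothesis. Compactness cannot be dropped from these
results. The nontrivial coverings of a tube about a geodesic of $\Hy^3$ are
complete and have positive definite second fundamental form, but are not embedded
(see \cite[Note 1.6]{ghomi}).

Espinar, G\'alvez and Rosenberg \cite{EGR} found that the complete case is true
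again in $\Hy^2\times\R$. Espinar and Oliveira \cite{EO} treated Killing
submersions over Hadamard surfaces with curvature bounded above by a negative
constant. Oliveira and Schweitzer \cite{OS} proved the theorem in
$\Hy^n\times\R$, and asked what happens in $\ha^n\times\R$, where $\ha^n$ is an
arbitrary Hadamard manifold. The strongest answer known to us is the following.

\begin{known}[de Lima {\cite[Theorem 1]{delima}}]
Consider a complete connected oriented hypersurface $f:M^n\to\ha^n\times\R$,
$n\ge3$, whose second fundamental form is positive definite and whose height
function has a critical point. Then $f$ embeds $M$ properly as the boundary of a
convex set, and $M$ is homeomorphic to $\Sp^n$ or $\R^n$. When $\ha^n=\Hy^n$, every
isometric immersion of $M$ with the same extrinsic curvature as $f$ is congruent
to $f$.
\end{known}

The critical point provides compact horizontal sections, to which Alexander's
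theorem applies. This requires $n\ge3$, and it leaves out hypersurfaces as simple
as the graph of a strictly convex function without a minimum. Our first result
removes both restrictions and weakens the definiteness assumption.

By a \emph{line} we mean a complete geodesic of the ambient space. We say that $f$
\emph{contains a line} if $f\circ c$ is a line for some curve $c:\R\to M$. This
never happens if the second fundamental form is positive definite. A \emph{convex
body} is a closed convex set with nonempty interior, possibly unbounded.

\begin{theorem}\label{th1}
Let $f:M^n\to\ha^n\times\R$ $(n\ge2)$ be a complete connected oriented
hypersurface with positive semi-definite second fundamental form. Assume either
that $f$ contains no line, or that its height function has a strict local
extremum. Then:
\begin{itemize}
\item[{\rm a)}] $f$ is a proper embedding, and $M$ is diffeomorphic to $\Sp^n$ or
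$\R^n$.
\item[{\rm b)}] $f(M)$ is the boundary of a convex body which contains no line,
and into which the normal points.
\end{itemize}
\end{theorem}

Thus the Hadamard--Stoker Theorem holds in $\ha^n\times\R$ with no extra
hypothesis, which settles the question of \cite{OS}. One cannot instead follow
Sacksteder and assume definiteness at one point. Even definiteness on a dense open
set is insufficient (Remark \ref{rem-sack}).

Theorem \ref{th1} allows us to prove the same statement in spaces with no
Euclidean factor, such as $\Hy^2\times\Hy^2$ or ${\rm SL}(m,\R)/{\rm SO}(m)$,
$m\ge3$.

\begin{theorem}\label{th2}
Let $X^{n+1}$ $(n\ge2)$ be a Hadamard manifold which is either a nontrivial
Riemannian product or a symmetric space of rank at least two. Let $f:M^n\to X$ be
a complete connected oriented hypersurface with positive semi-definite second
fundamental form which contains no line. Then:
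\begin{itemize}
\item[{\rm a)}] $f$ is a proper embedding, and $M$ is homeomorphic to $\Sp^n$ or
$\R^n$.
\item[{\rm b)}] $f(M)$ is the boundary of a convex body which contains no line.
\end{itemize}
\end{theorem}

In negative curvature, a tube about a line has positive definite second
fundamental form and is diffeomorphic to $\Sp^{n-1}\times\R$. So, among symmetric
spaces of noncompact type and dimension at least three, the Hadamard--Stoker
Theorem holds exactly in those of rank at least two.

We turn to rigidity. Write $\Q^n_\epsilon$ for $\Hy^n$ ($\epsilon=-1$) or $\Sp^n$
($\epsilon=1$). Two isometric immersions $f,g$ are \emph{congruent} if
$g=\Phi\circ f$ for an ambient isometry $\Phi$, and $f$ is \emph{rigid} if every
$g$ is congruent to it. The rigidity theorems of \cite{delima}, like those of
Rosenberg and Tribuzy \cite{RT} for surfaces, compare $f$ only with immersions that
have the same extrinsic curvature everywhere. The next result needs neither
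completeness nor a critical point, and its second part puts no condition on $g$.

\begin{theorem}\label{th3}
Let $f:M^n\to\Q^n_\epsilon\times\R$ be a connected oriented hypersurface with
positive definite second fundamental form.
\begin{itemize}
\item[{\rm a)}] If $n\ge3$, then every isometric immersion
$g:M\to\Q^n_\epsilon\times\R$ whose extrinsic curvature agrees with that of $f$ on
some nonempty open set is congruent to $f$.
\item[{\rm b)}] If $n\ge4$ and, at some point, all principal curvatures of $f$
have multiplicity at most $n-3$, then $f$ is rigid.
\end{itemize}
\end{theorem}

The multiplicity condition is the one in Cartan's conformal rigidity theorem
\cite{cartan}; see also \cite{dCD}. Jimenez and Tojeiro \cite{JT} proved a theorem
of this kind in $\Hy^k\times\Sp^{n-k+1}$, $2\le k\le n-1$. They announce work with
Pinillos on the case $k=1$, which we have not seen and which may overlap with
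Theorem \ref{th3}-(b) for $\epsilon=1$.

One would like to delete the hypothesis of (b), as in the Cohn-Vossen Theorem. Our
last result shows that this is impossible. For non-rigidity of convex surfaces in
three-dimensional warped products, see Li and Wang \cite{LW}.

\begin{theorem}\label{th4}
For every $n\ge2$ and $\epsilon=\pm1$, some analytic metric on $\Sp^n$ admits two
analytic isometric embeddings into $\Q^n_\epsilon\times\R$, both with positive
definite second fundamental form, whose images are not congruent. For $n\ge4$,
each of them has a point at which all principal curvatures have multiplicity at
most $n-2$.
\end{theorem}

We do not classify the non-rigid hypersurfaces, and we have no analogue of Theorem
\ref{th3}-(b) for $n=3$.

Section \ref{sec-prelim} contains notation and three lemmas on convexity in
Hadamard manifolds. Theorem \ref{th1} is proved in Section \ref{sec-prod},
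Theorem \ref{th2} in Section \ref{sec-rank}, and Theorems \ref{th3} and \ref{th4}
in Section \ref{sec-rig}.

\section{Preliminaries}\label{sec-prelim}

Manifolds and immersions are smooth unless otherwise stated. In this section $X$ is
a Hadamard manifold, that is, a complete simply connected manifold of nonpositive
sectional curvature. We refer to \cite{eberlein} for its basic geometry.

We often use the following elementary fact. If $C\subset X$ is convex,
$p\in\inte C$ and $q\in\overline C$, then the geodesic segment $[p,q)$ lies in
$\inte C$. Consequently, a geodesic tangent to a smooth part of $\partial C$ misses
$\inte C$, and a ray issuing from $\inte C$ meets $\partial C$ at most once.
Nonempty open convex sets are star-shaped in normal coordinates, and hence are
diffeomorphic to Euclidean space.

\subsection{Hypersurfaces in Hadamard manifolds}
An oriented hypersurface $f:M\to X$ has a unit normal field $N$ and a shape
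operator $A=-\widetilde\nabla N$. We write $A\ge0$ if its second fundamental form
is positive semi-definite. A curve $c$ in $M$ is a \emph{lift} of $f\circ c$. As
$f$ is locally injective, a lift is determined by any one of its points.

The first lemma is a version of Bishop's theorem \cite{bishop}, which has a short
proof in nonpositive curvature.

\begin{lemma}\label{lem-box}
Assume $A\ge0$, and let $L\subset M$ be a point or a lift of a compact geodesic
segment. For every sufficiently small open convex neighborhood $B$ of $f(L)$, there
are an open set $U\supset L$ and a convex set $C\subset B$, closed in $B$, with the
following properties. The map $f$ embeds $U$ onto $B\cap\partial C$, the normal $N$
points into $C$ along $U$, and $U$ is open and closed in $f^{-1}(B)$. As $B$
shrinks to $f(L)$, the set $U$ shrinks to $L$.
\end{lemma}

\begin{proof}
The map $(x,s)\mapsto\exp_{f(x)}(-sN(x))$ is a diffeomorphism from some
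$U_0\times(-\delta,\delta)$, with $U_0\supset L$ open, onto a neighborhood of
$f(L)$. Take $B$ inside this neighborhood and regard $s$ as a function on $B$.

Along a normal geodesic, consider the Jacobi fields with $J(0)$ tangent to $M$ and
$J'(0)=AJ(0)$. The function $\operatorname{Hess}s\,(J,J)=\langle J',J\rangle$ is
nonnegative at $s=0$. It is nondecreasing, since the curvature is nonpositive. Thus
$\operatorname{Hess}s\ge0$ where $s\ge0$, and the $C^2$ function $\max(s,0)^3$ is
convex on $B$. Let $C$ be its zero set, and let $U=U_0\cap f^{-1}(B)$. Since $f$
maps $U$ homeomorphically onto a closed subset of $B$, the set $U$ is closed in
$f^{-1}(B)$.
\end{proof}

We call $(U,B,C)$ a \emph{box} around $L$. Notice that a connected subset of
$f^{-1}(B)$ which meets $U$ lies in $U$.

Let $Y\subset X$ be a complete totally geodesic submanifold, of dimension at least
two, which is transversal to $f$ at a point $x\in f^{-1}(Y)$. We denote by $M_Y$
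the component of $f^{-1}(Y)$ containing $x$. The next lemma extends
\cite[Proposition 2.1]{OS} and \cite[Lemma 1]{delima}.

\begin{lemma}\label{lem-section}
If $M$ is complete and $A\ge0$, then $f$ is transversal to $Y$ along all of $M_Y$.
Moreover, $f:M_Y\to Y$ is a complete hypersurface with positive semi-definite
second fundamental form, when oriented by the projection $N^Y$ of $N$ onto $TY$.
\end{lemma}

\begin{proof}
Transversality is an open condition. If $Y$ is tangent to $f$ at
$x'\in f^{-1}(Y)$ and $(U,B,C)$ is a box around $x'$, then $Y$ misses $\inte C$. So
no point of $U\cap f^{-1}(Y)$ is transversal, and tangency is an open condition
too. Hence $M_Y$ is a closed submanifold of $M$, and is complete. Its second
fundamental form in $Y$ is the restriction of that of $f$, divided by $\|N^Y\|$.
\end{proof}

\subsection{Asymptotic rays and convex bodies without lines}
Let $\beta$ be the Busemann function of a ray $\gamma$ in $X$. It is convex and of
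class $C^2$ \cite{HI}. The orbits of the unit field $Z=-\grad\beta$ are the lines
asymptotic to $\gamma$. Its flow identifies $X$ with $H\times\R$, where the
horosphere $H=\beta^{-1}(0)$ serves as the space of orbits. We write $\Pi:X\to H$
for the projection.

An \emph{adapted splitting} for $Z$ is a $C^1$ identification $X=W\times\R^2$ in
which each $\{w\}\times\R^2$ is a totally geodesic plane with its Euclidean metric,
and $Z$ is a constant vector of $\R^2$. A product $X_1\times X_2$ always has one.
Indeed, $\beta=c_1\beta_1+c_2\beta_2$, where $c_1^2+c_2^2=1$ and $\beta_i$ is a
Busemann function of $X_i$, chosen arbitrarily if $c_i=0$. The identifications
$X_i=H_i\times\R$ give $W=H_1\times H_2$.

We also use the following observation.
\begin{itemize}
\item[$(*)$] If an open set $V\subset W\times\R$ meets each $\{w\}\times\R$ in an
interval, possibly empty, then $V$ is $C^1$-diffeomorphic to $V_0\times\R$, where
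$V_0$ is its projection to $W$.
\end{itemize}
To see this, choose a section of $V\to V_0$ by a partition of unity, and move it by
a complete positive multiple of the coordinate field of $\R$.

Asymptotic rays are a classical tool for noncompact convex hypersurfaces
\cite{heijenoort,dCL,delima}. In the next lemma we allow the boundary to contain
such rays.

\begin{lemma}\label{lem-body}
Let $C\subset X$ be a convex body containing no line, where $\dim X\ge2$.
\begin{itemize}
\item[{\rm a)}] $\partial C$ is connected. If $C$ is compact and $\partial C$ is
smooth, then $\partial C$ is diffeomorphic to a sphere.
\item[{\rm b)}] Suppose that $\partial C$ is smooth, that $C$ contains a ray
$\gamma$, and that the corresponding field $Z$ has an adapted splitting
$W\times\R^2$. Let $O\subset W$ be the projection of the open convex set
$C^+=\{\operatorname{dist}(\cdot,C)<3\}$. Then $O$ is contractible, and
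$\partial C$ is $C^1$-diffeomorphic to $O\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $o\in\inte C$. The boundary $\partial C$ is a radial graph over the open set of
directions at $o$ whose rays leave $C$. This settles the compact case.

If $C$ is noncompact, it contains a ray $\gamma$. Normalize its Busemann function
by $\beta(o)=0$, and put
\[
d=\operatorname{dist}(\cdot,C),\qquad \psi=d+\tanh\beta,\qquad
\Sigma=\psi^{-1}(2).
\]
The function $d$ is convex, and is $C^1$ outside $C$. On $\Sigma$ we have $1<d<3$.

Parametrize a ray from $o$ by arclength $r$. Convexity gives $rd'\ge d$ and
$r\beta'\ge\beta$. Hence, at points of $\Sigma$,
\[
r\psi'\ \ge\ d+\frac{\beta}{\cosh^2\beta}\ \ge\ d-\frac12\ >\ 0 .
\]
So the ray meets $\Sigma$ at most once, and transversally. It does meet $\Sigma$
if and only if it leaves $C$. Thus $\Sigma$ is a $C^1$ radial graph over the same
set of directions as $\partial C$. The two are homeomorphic, and are
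$C^1$-diffeomorphic when $\partial C$ is smooth.

Now let $\ell$ be an orbit of $Z$. The convex function $d\circ\ell$ is bounded on
$[0,\infty)$, so it is nonincreasing on $\R$. It is not bounded on $\R$. Otherwise,
the segments joining the points of $C$ nearest to $\ell(-k)$ and $\ell(k)$ would
subconverge to a line in $C$. Therefore $\psi\circ\ell$ decreases from $+\infty$ to
$\inf(d\circ\ell)-1$, with negative derivative on $\Sigma$. It follows that $\ell$
meets $\Sigma$ exactly when it meets $C^+$, and then once and transversally. So
$\Pi$ is a $C^1$-diffeomorphism from $\Sigma$ onto the connected set $\Pi(C^+)$.
This proves (a).

In (b), the space of orbits is $W\times\R$. Since $C^+$ meets each plane
$\{w\}\times\R^2$ in a convex set, $(*)$ gives $\Pi(C^+)\cong O\times\R$. It also
gives $C^+\cong\Pi(C^+)\times\R$, so $O$ is contractible.
\end{proof}

\section{Results on Hypersurfaces in $\ha^n\times\R$}\label{sec-prod}

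In this section $f:M^n\to\ha^n\times\R$, $n\ge2$, is complete, connected and
oriented, with $A\ge0$. We write $\pi$ for the projection onto $\ha^n$, $\xi$ for
the height function (the $\R$-component of $f$), and
$\theta=\langle N,\partial_t\rangle$ for the angle function. A \emph{lower sheet}
is a component of $\{\theta>0\}$, and an \emph{upper sheet} is a component of
$\{\theta<0\}$.

We first show that sheets are graphs over convex domains. We then follow the
vertical segments that leave the boundary of a lower sheet. Either all of them are
infinite, or all of them end on a single upper sheet with the same domain. In
$\Hy^n\times\R$, with $A$ definite and $\theta$ nowhere zero, the first step is
contained in \cite{EGR,OS}.

\begin{lemma}\label{lem-sheet}
The map $f$ takes each lower (resp.\ upper) sheet diffeomorphically onto the graph
of a smooth convex (resp.\ concave) function on an open convex subset of $\ha^n$.
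\end{lemma}

\begin{proof}
By reflection, it suffices to consider a lower sheet $P$. On $P$, the map
$\pi\circ f$ is a local diffeomorphism. Call a curve $c:[0,1]\to P$ \emph{straight}
if $\gamma=\pi\circ f\circ c$ is a geodesic, possibly constant. For such a curve,
\begin{equation}\label{eq-straight}
\theta\,(\xi\circ c)''=\langle Ac',c'\rangle\ge0,\qquad
|(\xi\circ c)'|\le\|\gamma'\|/\theta .
\end{equation}
Fix $x_0\in P$. The set of endpoints of straight curves starting at $x_0$ is open
and contains $x_0$. We show that it is closed in $P$.

Let $c_k$ be straight curves from $x_0$ to points $x_k\to x\in P$. By
\eqref{eq-straight}, the derivatives $(\xi\circ c_k)'$ are uniformly bounded at the
endpoints, and hence on $[0,1]$ by convexity. So the $c_k$ are uniformly Lipschitz.
As $M$ is complete, they subconverge to a curve $c$ in $\overline P$ from $x_0$ to
$x$, which projects to a geodesic $\gamma$.

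Suppose that $\theta\circ c$ has a first zero $s_0\in(0,1)$. Take a box $(U,B,C)$
around $c(s_0)$, and $s_1<s_0<s_2$ with $c([s_1,s_2])\subset U$. Since
$\theta(c(s_1))>0$, a point slightly above $f(c(s_1))$ lies in $\inte C$. The
segment from this point to $f(c(s_2))$ passes over $\gamma(s_0)$ at an interior
point of $C$. This is impossible, because the vertical line over $\gamma(s_0)$ is
tangent to $\partial C$. So $c$ is a straight curve in $P$.

Thus any two points of $P$ are joined by a straight curve. Hence $\pi\circ f$ is
injective on $P$ and has convex image. The function whose graph is $f(P)$ is convex
by \eqref{eq-straight}.
\end{proof}

Fix a lower sheet $P$, and let $f(P)$ be the graph of $u:\Omega\to\R$. Let
$\sigma:\Omega\to P$ be the inverse of $\pi\circ f$. The closure of the epigraph of
$u$ is a convex body
\[
E=\{(z,t)\,;\ z\in\overline\Omega,\ t\ge u(z)\}.
\]
Here $u$ has been extended to a lower semicontinuous convex function
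$\overline\Omega\to(-\infty,+\infty]$. It is bounded below on bounded sets, and is
continuous along every segment issuing from a point of $\Omega$. Put
\[
\Gamma=\{y\in\partial\Omega\,;\ u(y)<\infty\}.
\]

Fix $z_0\in\Omega$. For $y\in\Gamma$, the graph of $u$ over $[z_0,y)$ has finite
length. By completeness, its lift to $P$ converges to a point $\sigma(y)\in M$. We
have $f(\sigma(y))=(y,u(y))$, and $\theta(\sigma(y))=0$ because
$\sigma(y)\in\overline P\setminus P$.

Let $L_y:J_y\to M$ be the maximal lift, starting at $\sigma(y)$, of the upward
vertical ray $t\mapsto(y,t)$. By completeness, either $J_y=[u(y),\tau(y)]$ with
$u(y)\le\tau(y)<\infty$, or $J_y=[u(y),\infty)$. In the second case we set
$\tau(y)=\infty$.

Given $h\in J_y$, a \emph{box at $y$ of height $h$} is a box $(U,B,C)$ around
$L_y([u(y),h])$ with $B=D\times(a,b)$, where $D$ is an open ball centered at $y$
and $u>a$ on $D\cap\overline\Omega$. By lower semicontinuity, there are arbitrarily
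small such boxes.

\begin{lemma}\label{lem-lower}
Consider a box at $y\in\Gamma$, and let $z\in D\cap\overline\Omega$ satisfy
$u(z)<b$. Then $\sigma(z)\in U$. If $z\in\Gamma$, then also $L_z(t)\in U$ for all
$t\in J_z$ with $t<b$.
\end{lemma}

\begin{proof}
The set $\{z\in\Omega\cap D\,;\,u(z)<b\}$ is convex. Its image under $\sigma$ is a
connected subset of $f^{-1}(B)$ that accumulates at $\sigma(y)$, so it lies in $U$.
The assertions for $z\in\Gamma$ follow because $U$ is open and closed in
$f^{-1}(B)$.
\end{proof}

\begin{lemma}\label{lem-upper}
Let $y\in\Gamma$ with $\tau(y)<\infty$. Exactly one upper sheet $Q(y)$ meets every
neighborhood of $L_y(J_y)$. Let $w:\Omega'\to\R$ and $\sigma':\Omega'\to Q(y)$ be
its function and parametrization. There are arbitrarily small boxes at $y$ of height
$\tau(y)$ with the following properties:
\begin{itemize}
\item[{\rm a)}] $\Omega\cap D\subset\Omega'$, and on $\Omega\cap D$ we have $u<w$
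and $\sigma'\in U$.
\item[{\rm b)}] $C$ is the closure in $D\times\R$ of
$\{(z,t)\,;\ z\in\Omega\cap D,\ u(z)<t<w(z)\}$.
\item[{\rm c)}] Every $z\in\partial\Omega\cap D$ belongs to $\Gamma$ and satisfies
$\tau(z)<\infty$, $L_z(J_z)\subset U$ and $Q(z)=Q(y)$. The part of $C$ over $z$ is
$\{z\}\times J_z$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any box at $y$ of height $\tau(y)$. The vertical line over $y$ is tangent to
$\partial C$. So it meets $C$ in an interval contained in $f(U)$, and this interval
lifts to $U$. By the maximality of $L_y$, it contains no point above $(y,\tau(y))$.
Fix $b'\in(\tau(y),b)$, and shrink $D$ until $C$ misses $D\times\{b'\}$. Since $C$
is convex, $C\subset D\times(a,b')$.

By Lemma \ref{lem-lower}, $u(z)<b$ implies $u(z)<b'$ for $z\in\Omega\cap D$. This
set is connected and contains points where $u<b$, so $u<b'$ on all of it. Hence
$u\le b'$ on $\partial\Omega\cap D$. By Lemma \ref{lem-lower} again, every
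$z\in\partial\Omega\cap D$ has $\tau(z)<b'$ and $L_z(J_z)\subset U$.

The vertical lines over $\Omega\cap D$ meet $\inte C$, since $\theta\circ\sigma>0$
there. Those over $\partial\Omega\cap D$ are tangent to $\partial C$, and miss
$\inte C$. As $\pi(\inte C)$ is connected, it equals $\Omega\cap D$.

Each vertical line over $\Omega\cap D$ enters $C$ at height $u$, and leaves it
transversally at a point of $f(U)$ where $\theta<0$. The exit point depends
continuously on the line, and every point of $U\cap\{\theta<0\}$ arises in this
way. So $U\cap\{\theta<0\}$ is nonempty and connected, and exactly one upper sheet
$Q(y)$ meets $U$. The same argument applies to smaller boxes, so $Q(y)$ meets every
neighborhood of $L_y(J_y)$. This also proves (a) and (b).

For $z\in\partial\Omega\cap D$, the set $U$ is a neighborhood of $L_z(J_z)$, so
$Q(z)=Q(y)$. The part of $C$ over $z$ is an interval in $f(U)\cap E$ containing
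$\{z\}\times J_z$. It lifts to $U$, so by maximality it equals $\{z\}\times J_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. After a reflection, there is a lower sheet $P$ for which $E$
contains no line.}

Assume first that $f$ contains no line. Then $\theta\not\equiv0$, since otherwise
the orbits of $\partial_t$ in $M$ would be lifts of vertical lines. After reflecting
in a horizontal section if necessary, we choose a lower sheet $P$. A line in $E$
cannot be vertical, so it projects to a line $\gamma$ in $\overline\Omega$. The
convex function $u\circ\gamma$ lies below an affine function, so it is affine, and
its graph is a line. The lift $\sigma\circ\gamma$ of this line is continuous. This
is clear at points of $\Omega$. Near a point of $\Gamma$, it is given by
$(f|_U)^{-1}$, by Lemma \ref{lem-lower}. So $f$ contains a line, a contradiction.

Assume instead that $\xi$ has a strict local extremum at $x_0$. After a reflection,
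$\theta(x_0)=1$, and we let $P$ be the sheet of $x_0$. The convex function $u$ then
has a strict minimum at $\pi(f(x_0))$. As $E$ is bounded below, a line in $E$ would
be horizontal. The ray from $f(x_0)$ asymptotic to it would be horizontal and would
lie in $E$, contradicting the strictness of the minimum.

\smallskip
\emph{Step 2. There are a convex body $K\subset E$ and a continuous map
$\iota:\partial K\to M$ such that $f\circ\iota$ is the identity.}

Suppose first that $\tau=\infty$ on all of $\Gamma$, which includes the case
$\Gamma=\emptyset$. Take $K=E$. Its boundary consists of the graph of $u$ over
$\Omega$ and the rays $\{y\}\times J_y$, $y\in\Gamma$. Define $\iota$ by $\sigma$ on
the graph and by $L_y$ on the rays. For a box at $y$ of any height, Lemma
\ref{lem-lower} gives $\iota=(f|_U)^{-1}$ on $\partial K\cap B$. So $\iota$ is
continuous.

Now suppose that $\tau(y_0)<\infty$ for some $y_0\in\Gamma$. Let $Q=Q(y_0)$, with
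concave function $w:\Omega'\to\R$ and parametrization $\sigma'$. Set
\[
G=\{z\in\Omega\cap\Omega'\,;\ u(z)<w(z)\},\qquad
\Gamma_Q=\{y\in\Gamma\,;\ \tau(y)<\infty,\ Q(y)=Q\}.
\]
The set $G$ is open and convex. By Lemma \ref{lem-upper}, it coincides with
$\Omega$ near each point of $\Gamma_Q$, and $\Gamma_Q$ is a nonempty open subset of
$\partial G$.

We claim that $\Gamma_Q$ is closed. Let $y_k\in\Gamma_Q$ converge to $y$. By
concavity, $w$ is bounded above by a constant $h$ on $\Omega'\cap D_0$, where $D_0$
is the unit ball about $y$. By Lemma \ref{lem-upper}, $u(y_k)\le\tau(y_k)\le h$ for
large $k$. Hence $y\in\Gamma$ and $u(y)\le h$. If $\tau(y)<\infty$, then Lemma
\ref{lem-upper}-(c) gives $Q(y)=Q(y_k)=Q$, as required.

Suppose that $\tau(y)=\infty$, and take a box at $y$ of height $h+1$ with
$D\subset D_0$. By Lemma \ref{lem-lower}, $U$ is a neighborhood of
$L_{y_k}(J_{y_k})$ for large $k$. By Lemma \ref{lem-upper}-(a), applied to a small
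box at $y_k$, it meets $\sigma'(G\cap D)$. The latter set is connected and lies in
$f^{-1}(B)$, so it lies in $U$. Thus the highest point of $C$ over any
$z\in G\cap D$ has height $w(z)\le h$. But the segment from $(z,w(z))$ to $(y,h+1)$
lies in $C$, and it projects into $G\cap D$ except for its endpoint. This
contradiction proves the claim.

Next, $\overline G$ contains no line. Indeed, extend $w$ by upper semicontinuity,
as we did for $-u$. Then $u\le w<\infty$ on $\overline G$. Along a line in
$\overline G$, the concave function $w$ would lie below an affine function, and the
graph of that function would be a line in $E$.

By Lemma \ref{lem-body}-(a), $\partial G$ is connected. This is where we use
$n\ge2$. Therefore $\partial G=\Gamma_Q\subset\partial\Omega$. So $G$ is open and
closed in $\Omega$, whence $G=\Omega$ and $\partial\Omega=\Gamma_Q$.

Let $K$ be the closure of $\{(z,t)\,;\ z\in\Omega,\ u(z)<t<w(z)\}$. By Lemma
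\ref{lem-upper}, its boundary consists of the graphs of $u$ and $w$ over $\Omega$
and the segments $\{y\}\times J_y$, $y\in\partial\Omega$. Define $\iota$ on these
pieces by $\sigma$, $\sigma'$ and $L_y$. Over each ball $D$ given by Lemma
\ref{lem-upper}, we have $K=C$ and $\iota=(f|_U)^{-1}$. So $\iota$ is continuous.

\smallskip
\emph{Step 3. Conclusion.}

The image of $\iota$ is open in $M$, by invariance of domain. It is also closed: if
$\iota(q_k)\to x$, then $q_k\to f(x)\in\partial K$, and so $x=\iota(f(x))$. Hence
$\iota$ is onto, and $f$ is a proper embedding with image $\partial K$. The normal
points into $K$ along $P$, and hence everywhere. Since $K\subset E$, it contains no
line.

If $K$ is compact, then $M$ is diffeomorphic to $\Sp^n$. Otherwise $K$ contains a
ray. The adapted splitting of Section \ref{sec-prelim} has the form
$\ha^n\times\R=(H\times\R)\times\R$, where $H$ is a horosphere of $\ha^n$. By Lemma
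\ref{lem-body}-(b), $M\cong O\times\R$, where $O$ is the projection of $K^+$ to $H$.
The open convex set $\pi(K^+)\subset H\times\R$ has the same projection $O$, and
its fibers are intervals. By $(*)$,
\[
M\cong O\times\R\cong\pi(K^+)\cong\R^n .
\]
These are $C^1$-diffeomorphisms, and $C^1$-diffeomorphic smooth manifolds are
diffeomorphic.
\end{proof}

\begin{remark}
The geodesic graph property of \cite{delima} also persists. Suppose that $A$ is
definite and $M$ is noncompact, and fix a ray in $K$. The asymptotic ray from any
point of $f(M)$ lies in $K$. It cannot be tangent to $f$, so it enters $\inte K$
and stays there. Hence $f(M)$ is a graph, along asymptotic lines, over an open
subset of a horosphere. If $\xi$ has a critical point, these lines are not
horizontal, and a horizontal section can replace the horosphere.
\end{remark}

\begin{remark}\label{rem-sack}
Write the metric of $\Hy^n\times\R$ as $dr^2+\cosh^2r\,g_{\Hy^{n-1}}+dt^2$. For
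small $\delta>0$, the closed curve
\[
c(s)=(r(s),t(s))=\big(\sin s,\,-\cos s+\delta\cos^3(s/2)\big),\qquad
s\in\R/4\pi\mathbb Z,
\]
has positive curvature, and $t'=\big(1-\frac34\delta\cos(s/2)\big)\sin s$ has the
sign of $r$. The principal curvatures of the complete hypersurface
$\Hy^{n-1}\times c$ are the curvature of $c$ and $t'\tanh r/\|c'\|$. So $A\ge0$, and
$A$ is definite on the dense open set $r\ne0$. The height function has critical
points. However, $c(\pi)=c(3\pi)$, so the hypersurface is not embedded. Its image
does not bound a convex body either, since a vertical line in $\{r=0\}$ meets it in
exactly three points. Thus Sacksteder's theorem does not extend to
$\Hy^n\times\R$, and the hypothesis on lines in Theorem \ref{th1} cannot be omitted.
\end{remark}

\section{Results on Hypersurfaces in Spaces of Higher Rank}\label{sec-rank}

If $X$ has a one-dimensional factor, Theorem \ref{th2} follows from Theorem
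\ref{th1}. So we assume that $X$ is either a product $X_1\times X_2$ with
$\dim X_i\ge2$, or an irreducible symmetric space of noncompact type and rank at
least two. We shall cover $X$ by totally geodesic submanifolds to which Theorem
\ref{th1} applies, and show that the resulting convex sections fit together.

In the product case, let $\cF$ be the family of planes $\gamma_1\times\gamma_2$,
and let $\cY$ be the family of submanifolds $X_1\times\gamma_2$ and
$\gamma_1\times X_2$. Here $\gamma_i$ is a line in $X_i$.

In the symmetric case, let $\cF$ be the family of maximal flats, and let $\cY$ be
the family of parallel sets of singular lines. (The parallel set of a line is the
union of all lines parallel to it; see \cite[Chapter 2]{eberlein}.)

In both cases, each member of $\cY$ is a complete totally geodesic submanifold
isometric to $\ha^k\times\R$, for some Hadamard manifold $\ha^k$ with $k\ge2$.

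\begin{lemma}\label{lem-flats}
These families have the following properties.
\begin{itemize}
\item[{\rm a)}] Every line lies in a member of $\cF$. If the line lies in
$Y\in\cY$, this member can be chosen inside $Y$.
\item[{\rm b)}] Two distinct members of $\cF$ with a common line lie in a common
member of $\cY$.
\item[{\rm c)}] Let $0\ne\nu\in T_pX$, and let $F_k\in\cF$ contain $p$. After
passing to a subsequence, there are $Y_k,Y\in\cY$ through $p$ such that
$F_k\subset Y_k$, $T_pY_k\to T_pY$, and $\nu$ is not orthogonal to $T_pY$.
\item[{\rm d)}] Any two members of $\cF$ through $p$ are joined by a finite chain
of members through $p$, in which consecutive members have a common line.
\item[{\rm e)}] Every Busemann field $Z$ has an adapted splitting.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a product first. Item (a) is clear, and (e) was seen in Section
\ref{sec-prelim}. In (b), the two planes have a common factor. In (c), if the
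$X_1$-component of $\nu$ is nonzero and $F_k=\gamma_1^k\times\gamma_2^k$, take
$Y_k=X_1\times\gamma_2^k$; the other case is symmetric. In (d), change one factor
at a time.

In the symmetric case, identify $T_pX$ with $\mathfrak p$ in the Cartan
decomposition. Maximal flats through $p$ correspond to maximal abelian subspaces of
$\mathfrak p$. The parallel set of the line with direction $v$ corresponds to the
centralizer of $v$ in $\mathfrak p$. Commuting vectors lie in a common maximal
abelian subspace, which gives (a). A line in two distinct maximal flats is singular,
and its parallel set contains both, which gives (b).

For (c), the isotropy group at $p$ is compact and acts transitively on the maximal
flats through $p$. So we may assume $F_k=g_kF$, where $g_k$ fixes $p$ and tends to
the identity. Put $\mathfrak a=T_pF$, and consider the root decomposition
$\mathfrak p=\mathfrak a\oplus\bigoplus_\alpha\mathfrak p_\alpha$. Choose a root
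$\alpha$ such that $\nu$ is not orthogonal to
$\mathfrak a\oplus\mathfrak p_\alpha$. Since the rank is at least two, there is a
nonzero $v\in\ker\alpha$. The parallel set $Y$ determined by $v$ satisfies
$T_pY\supset\mathfrak a\oplus\mathfrak p_\alpha$. Take $Y_k=g_kY$.

For (d), every Weyl chamber at infinity lies in the boundary of a maximal flat
through $p$. Any two chambers are joined by a gallery. As the rank is at least two,
the closures of adjacent chambers have a common point, so the corresponding flats
have a common line through $p$.

For (e), take an Iwasawa decomposition, with nilpotent factor $\mathsf N$,
associated with a chamber whose closure contains the point at infinity of $Z$. The
map $(\mathsf n,a)\mapsto\mathsf n\exp(a)p$ identifies $X$ with
$\mathsf N\times\mathfrak a$. The slices $\{\mathsf n\}\times\mathfrak a$ are flats,
and $Z$ is a constant vector of $\mathfrak a$. Now split off from $\mathfrak a$ a
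plane containing this vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $x\in M$ and put $p=f(x)$. Let $\cY_x$ be the set of members of $\cY$ through
$p$ that are transversal to $f$ at $x$. For $Y\in\cY_x$, Lemma \ref{lem-section}
and Theorem \ref{th1} show that $f$ embeds $M_Y$ onto the boundary $\partial K_Y$ of
a convex body $K_Y\subset Y$ without lines. Here boundaries and interiors are taken
relative to $Y$. Set
\[
M'=\bigcup_{Y\in\cY_x}M_Y .
\]

\emph{Step 1. The sections are compatible.}

Let $Y,Y'\in\cY_x$ contain a line $\gamma$ through $p$. We claim that
\begin{equation}\label{eq-compat}
M_Y\cap f^{-1}(\gamma)=M_{Y'}\cap f^{-1}(\gamma).
\end{equation}
If $\gamma$ is tangent to $f$ at $x$, then $\gamma\cap\partial K_Y=\gamma\cap K_Y$
is connected, and the same holds for $Y'$. So both sides of \eqref{eq-compat} equal
the component of $f^{-1}(\gamma)$ containing $x$.

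If $\gamma$ is transversal, choose $F,F'\in\cF$ with $\gamma\subset F\subset Y$ and
$\gamma\subset F'\subset Y'$. The flat $F$ meets $\inte K_Y$. So
$F\cap\partial K_Y$ is the boundary of a convex body of $F$ without lines, and it is
connected by Lemma \ref{lem-body}. Hence $M_Y\cap f^{-1}(F)=M_F$, and the left side
of \eqref{eq-compat} is $M_F\cap f^{-1}(\gamma)$. Likewise, the right side is
$M_{F'}\cap f^{-1}(\gamma)$. If $F\ne F'$, some $Y''\in\cY$ contains both, and
$Y''\in\cY_x$ because it contains $\gamma$. The same argument shows that both sides
equal $M_{Y''}\cap f^{-1}(\gamma)$.

It follows from \eqref{eq-compat} that
\begin{equation}\label{eq-slice}
M'\cap f^{-1}(Y)=M_Y\quad\text{for all } Y\in\cY_x .
\end{equation}
In particular, $f$ is injective on $M'$.

\smallskip
\emph{Step 2. $M'$ is open.}

Let $q_k\to q$ in $X$. By Lemma \ref{lem-flats}-(a),(c), with $\nu=N(x)$, we can
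pass to a subsequence and find $Y_k\in\cY_x$ containing $q_k$ and converging to some
$Y\in\cY_x$, which contains $q$. Given $x'\in M_Y$, join it to $x$ by a path in
$M_Y$. Along this path $f$ is transversal to $Y$. So the implicit function theorem
gives the following.
\begin{itemize}
\item[(S)] There is a neighborhood $V$ of $x'$ in $M$ such that, for large $k$, the
set $V\cap f^{-1}(Y_k)$ lies in $M_{Y_k}$, and these sets converge smoothly to
$V\cap M_Y$.
\end{itemize}
Now suppose that points $x_k\notin M'$ converge to $x'\in M'$, and take
$q_k=f(x_k)$. By \eqref{eq-slice}, $x'\in M_Y$. By (S), $x_k\in M_{Y_k}$ for large
$k$, a contradiction.

\smallskip
\emph{Step 3. Every sequence $x_k\in M'$ with bounded image has a subsequence
converging in $M'$.}

We may assume that $q_k=f(x_k)\to q$. Choose $Y_k\to Y$ as in Step 2. By
\eqref{eq-slice}, $x_k\in M_{Y_k}$.

We first show that if points $o_k\in Y_k$ converge to $o\in\inte K_Y$, then
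$o_k\in\inte K_{Y_k}$ for large $k$. Let $R$ be the closed set of unit vectors of
$T_oY$ whose rays stay in $K_Y$. As $K_Y$ contains no line, $R$ and $-R$ are
disjoint, so they do not cover the unit sphere. Hence some geodesic of $Y$ through
$o$ crosses $\partial K_Y$ transversally on both sides of $o$. By (S), nearby
geodesics of $Y_k$ through $o_k$ cross $\partial K_{Y_k}$ transversally on both
sides of $o_k$. So $o_k\in\inte K_{Y_k}$.

Since $q_k\in\partial K_{Y_k}$, it follows that $q\notin\inte K_Y$. Choose
$o\in\inte K_Y$ and $o_k\in Y_k$ with $o_k\to o$. The ray from $o$ through $q$
crosses $\partial K_Y$ transversally at a point $f(x')$, $x'\in M_Y$. By (S), the
ray from $o_k$ through $q_k$ crosses $\partial K_{Y_k}$ at a point $f(x_k')$, where
$x_k'\in M_{Y_k}$ and $x_k'\to x'$. This ray meets $\partial K_{Y_k}$ only once.
Therefore $x_k=x_k'\to x'$.

\smallskip
\emph{Step 4. Conclusion.}

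By Steps 1--3, $M'=M$, and $f$ is a proper embedding. So $f(M)$ separates $X$ into
two components. Let $K$ be the closure of the one into which $N$ points. By
\eqref{eq-slice} and transversality, $K\cap Y=K_Y$ for all $Y\in\cY_x$. These
submanifolds cover $X$, so $K$ is star-shaped about $f(x)$. As $x$ was arbitrary,
$K$ is star-shaped about each of its boundary points. Hence $K$ is convex: a segment
with endpoints in $K$ cannot leave $K$ after passing through a boundary point.

Suppose that $K$ contains a line, and that this line lies in $F\in\cF$. Then
$F\subset K$. Otherwise the boundary of the Euclidean convex set $K\cap F$ would
contain a parallel line, which would lie in $f(M)$. By Lemma
\ref{lem-flats}-(a),(d), it follows that $K=X$, which is absurd. So $K$ contains no
line.

If $K$ is compact, then $M$ is a sphere. Otherwise, Lemmas \ref{lem-body}-(b) and
\ref{lem-flats}-(e) give $M\cong O\times\R$, where $O$ is a contractible open
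$(n-1)$-manifold. The product of such a manifold with $\R$ is homeomorphic to
$\R^n$. This is classical for $\dim O\le2$. For $\dim O=3$, it is McMillan's theorem
\cite{mcmillan} together with Perelman's solution of the Poincar\'e conjecture
\cite{MT}. For $\dim O\ge4$, it is due to Stallings \cite{stallings}.
\end{proof}

\section{Results on Rigidity in $\Q^n_\epsilon\times\R$}\label{sec-rig}

For a hypersurface $f:M^n\to\Q^n_\epsilon\times\R$, put $T=\grad\xi$. We identify
vectors with covectors, and symmetric operators with bilinear forms. We write $I$
for the metric and $T^2$ for $T\otimes T$. The Kulkarni--Nomizu product of two
symmetric forms is
\begin{align*}
(P\kn P')(v_1,v_2,v_3,v_4)={}&P(v_1,v_4)P'(v_2,v_3)+P(v_2,v_3)P'(v_1,v_4)\\
&-P(v_1,v_3)P'(v_2,v_4)-P(v_2,v_4)P'(v_1,v_3).
\end{align*}
If $R$ is the curvature tensor of $M$, the structure equations \cite{daniel} include
\begin{equation}\label{eq-structure}
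\nabla T=\theta A,\qquad \grad\theta=-AT,\qquad
2R=A\kn A+\epsilon\,I\kn I-2\epsilon\,I\kn T^2 .
\end{equation}
The \emph{extrinsic curvature} of a tangent plane is its sectional curvature in $M$
minus its ambient sectional curvature. It is the sectional curvature of the tensor
$\frac12A\kn A$. We use the uniqueness part of Daniel's theorem \cite{daniel}: two
isometric immersions of a simply connected manifold into $\Q^n_\epsilon\times\R$
with the same $A$, $T$ and $\theta$ are congruent.

Let $g$ be a second isometric immersion of $M$, with data
$\widetilde A,\widetilde T,\widetilde\theta$ for a local unit normal. Put
$q=T^2-\widetilde T^2$. By \eqref{eq-structure},
\begin{equation}\label{eq-diff}
(A-\widetilde A)\kn(A+\widetilde A)=A\kn A-\widetilde A\kn\widetilde A
=2\epsilon\,I\kn q .
\end{equation}
For a definite form $P$ in dimension at least three, simultaneous diagonalization
gives the classical implications
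\begin{equation}\label{eq-BK}
P\kn P'=0\ \Rightarrow\ P'=0,\qquad\qquad
P\kn P=P'\kn P'\ \Rightarrow\ P'=\pm P .
\end{equation}

\begin{lemma}\label{lem-continuation}
Suppose that $n\ge3$, that $M$ is connected, and that $A$ is positive definite. If
$q=0$ on a nonempty open set, then $g$ is congruent to $f$.
\end{lemma}

\begin{proof}
On that open set, $\widetilde T=\pm T$, and $\widetilde A=\pm A$ by
\eqref{eq-diff} and \eqref{eq-BK}. Since $\nabla T=\theta A$ and
$\|T\|^2+\theta^2=1$, the field $T$ does not vanish on any open set. So the two
signs are constant on some smaller open set. After changing the normal of $g$ and
reflecting $g$ in a horizontal section, if necessary, we have $\widetilde A=A$ and
$\widetilde T=T$ there. Then \eqref{eq-structure} gives $\widetilde\theta=\theta$ as
well.

Let $S$ be the set of points at which
$(\widetilde A,\widetilde T,\widetilde\theta)=(A,T,\theta)$ for some unit normal of
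$g$. It is nonempty and closed. Near a point of $S$, extend that normal smoothly, so
that $A+\widetilde A$ is definite. By \eqref{eq-diff} and \eqref{eq-BK}, there is a
local bound $\|A-\widetilde A\|\le c\,\|T-\widetilde T\|$. Then
\eqref{eq-structure} gives
\[
\|\nabla(T-\widetilde T)\|+\|\grad(\theta-\widetilde\theta)\|
\le c'\big(\|T-\widetilde T\|+|\theta-\widetilde\theta|\big).
\]
By Gronwall's inequality along geodesics, $S$ is open. So $S=M$.

By Daniel's theorem, $g=\Phi\circ f$ near each point, for an ambient isometry
$\Phi$. This isometry is unique, since its differential is prescribed on the tangent
space of $f$ and on the mean curvature vector, which is nonzero. As $M$ is
connected, a single $\Phi$ works everywhere.
\end{proof}

\begin{lemma}\label{lem-algebra}
Suppose that $n\ge4$. At a point where $A$ is positive definite and $q\ne0$, the
operator $A$ has an eigenvalue of multiplicity at least $n-2$.
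\end{lemma}

\begin{proof}
The form $q$ is the symmetric product of the nonzero covectors $T-\widetilde T$ and
$T+\widetilde T$. So it vanishes on their kernels $H_1$ and $H_2$. By
\eqref{eq-diff} and \eqref{eq-BK}, $\widetilde A=\pm A$ as forms on each $H_i$. The
two signs agree because $H_1\cap H_2\ne0$. Changing the normal of $g$, we may assume
that $D=A-\widetilde A$ vanishes on $H_1$ and on $H_2$.

We claim that $D=cq$ for some $c\in\R$. If $H_1\ne H_2$, this holds because the
quadratic form $D$ is divisible by both linear forms. If $H_1=H_2=e^\perp$, then $q$
is a multiple of $e\otimes e$. Evaluating \eqref{eq-diff} on $(v_1,v_2,v_2,e)$, with
$v_1,v_2\perp e$, gives
\[
D(v_1,e)A(v_2,v_2)-D(v_2,e)A(v_1,v_2)=0 .
\]
Choosing $v_2\ne0$ with $A(v_1,v_2)=0$, we get $D(v_1,e)=0$. So $D$ is also a
multiple of $e\otimes e$.

Equation \eqref{eq-diff} now reads $q\kn P=0$, where
$P=c(A+\widetilde A)-2\epsilon I$. For $v\in\ker q$, this says that
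\[
q(v_2,v_3)P(v,v_4)-q(v_2,v_4)P(v,v_3)=0\qquad\text{for all }v_2,v_3,v_4 .
\]
Thus $P(v,\cdot)$ is proportional to every nonzero covector $q(v_2,\cdot)$.
Moreover, $Pv=2(cA-\epsilon I)v$, because $Dv=0$.

If $q$ has rank two, it follows that $cAv=\epsilon v$ on the $(n-2)$-dimensional
space $\ker q$. If $q$ has rank one, the form $cA-\epsilon I$ vanishes on the
hyperplane $e^\perp$, so it has rank at most two. In both cases $c\ne0$, and
$\epsilon/c$ is an eigenvalue of $A$ of multiplicity at least $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
In (a), we have $A\kn A=\widetilde A\kn\widetilde A$ on an open set. So $q=0$ there,
by \eqref{eq-diff} and \eqref{eq-BK}. In (b), the multiplicity condition holds on an
open set. So $q=0$ there for every $g$, by Lemma \ref{lem-algebra}. In both cases,
Lemma \ref{lem-continuation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
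Near a point, $\Q^n_\epsilon\times\R$ has coordinates
$(x,y,t)\in\R\times\R^{n-1}\times\R$ in which the metric is
\[
(1-\epsilon|y|^2)\,dx^2+|dy|^2
+\epsilon\,\frac{\langle y,dy\rangle^2}{1-\epsilon|y|^2}+dt^2 .
\]
For $\epsilon=1$, they come from the parametrization
$(\sqrt{1-|y|^2}\cos x,\sqrt{1-|y|^2}\sin x,y)$ of $\Sp^n$. The case $\epsilon=-1$
is analogous.

Consider the polynomial
\[
\varphi(u)=(u^2-1)(u^2+u+2)=u^4+u^3+u^2-u-2 .
\]
It satisfies $\varphi''=12u^2+6u+2>0$, $\varphi(\pm1)=0$, $\varphi'(1)=8$ and
$\varphi'(-1)=-4$. For small $\delta>0$, put $\lambda=\epsilon\delta^2$ and
\[
M_\delta=\big\{(u,v,y)\in\R^{n+1}\,;\
1-\lambda|y|^2=e^{\lambda(\varphi(u)+\varphi(v))}\big\}.
\]
This set projects onto the compact convex domain
$\Delta=\{\varphi(u)+\varphi(v)\le0\}$. As $\delta\to0$, it converges smoothly to
\[
M_0=\{|y|^2+\varphi(u)+\varphi(v)=0\},
\]
which is a sphere in $\R^{n+1}$ with positive definite second fundamental form.

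Let $h(u)=\int_0^ue^{-\lambda\varphi(s)}ds$, and define two maps
$f_\pm:M_\delta\to\Q^n_\epsilon\times\R$ by
\[
f_\pm(u,v,y)=\delta\left(\frac{h(u)\pm h(v)}{\sqrt2},\ y,\
\frac{u\mp v}{\sqrt2}\right).
\]
The only term of the induced metrics that depends on the sign is
\[
\pm\,\delta^2\big[(1-\lambda|y|^2)\,h'(u)h'(v)-1\big]\,du\,dv ,
\]
and it vanishes on $M_\delta$. So $f_+$ and $f_-$ induce the same analytic metric.

Rescale lengths by $1/\delta$ and let $\delta\to0$. The ambient metric tends
smoothly to the Euclidean one, and $f_\pm$ tend smoothly to restrictions of
orthogonal linear maps to $M_0$. Hence, for small $\delta$, both maps are embeddings
of a sphere with positive definite second fundamental form.

Isometries of $\Q^n_\epsilon\times\R$ preserve $\pm\partial_t$, which spans the
kernel of the Ricci tensor. So congruent hypersurfaces have height functions with
the same oscillation. On $\Delta$, convexity gives $\varphi((u+v)/2)\le0$, so $u+v$
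ranges over exactly $[-2,2]$. On the other hand, $(1,-1)\in\partial\Delta$, and the
normal $(8,-4)$ to $\partial\Delta$ at this point is not parallel to $(1,-1)$. So
$\max_\Delta(u-v)>2$, and by symmetry $\min_\Delta(u-v)<-2$. Therefore the height of
$f_+$ has strictly larger oscillation than that of $f_-$, and the images are not
congruent.

Finally, let $u_0$ be the minimum point of $\varphi$. Since $\varphi'(0)<0$, we have
$u_0>0$ and $\varphi''(u_0)>2$. At a point of $M_0$ with $u=v=u_0$, the principal
curvatures are proportional to $2$, with multiplicity $n-2$, and to
$\varphi''(u_0)$, with multiplicity $2$. For $n\ge4$ both multiplicities are at most
$n-2$, and this bound persists for $f_\pm$ at nearby points when $\delta$ is small.
\end{proof}

\end{document}
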